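# Neutrino interactions and a bound on the 331 scale for arbitrary quark mixing in the two-triplet model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $SU(3)_C\times SU(3)_L\times U(1)_X$ (331) model with two Higgs triplets. We derive its tree-level non-standard neutrino interactions to all orders in the ratio of vacuum expectation values. They depend on the new scale $V$ and on one unit vector in family space, which also controls neutral meson mixing. If the first quark family is the one that transforms differently, we obtain $V>64$ TeV and new gauge boson masses above 28 TeV, for every choice of the quark mixing matrices. We assume, as usual, that the gauge contribution to meson mixing is not cancelled by other contributions. The bound is nearly optimal, since an explicit choice satisfies the same limits at 69 TeV. For any family assignment we obtain $V>51$ TeV, unless a non-renormalizable coupling exceeds 85% of the top Yukawa coupling. The gauge-induced non-standard interactions are then below $6\times10^{-6}$.

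## I. INTRODUCTION

Neutrino oscillations require physics beyond the Standard Model (SM), and that physics may also change how neutrinos scatter on matter. At low energies such non-standard interactions (NSI) are described by [1]

$$
\mathcal L^{NSI}=-2\sqrt2\,G_F\sum_{f,\;C=L,R}\varepsilon^{fC}_{\alpha\beta}\,(\bar f_C\gamma^\mu f_C)(\bar\nu_{\alpha L}\gamma_\mu\nu_{\beta L}).\tag{1}
$$

Medina and de Holanda [2] computed these coefficients in the 331 model with two Higgs triplets [3], with the first quark family transforming like the leptons. From scattering data they found $V>1.3$ TeV, and new gauge boson masses above 610 GeV. Direct searches have since raised the mass limits to 4–5 TeV [4,5].

Meson mixing is sensitive to higher scales, but its predictions involve the unknown rotations of the left-handed quarks. It has long been known that a TeV-scale $Z'$ favors singling out the third family [6–8]. Liu [7] showed this with general mixing parameters. Limits far above the LHC range have been obtained by fixing the rotations. For the present model Dong et al. [9] quote $V\gtrsim1.6\times10^3$ TeV (in our normalization), taking the up-quark rotation to be the identity. Such numbers depend strongly on the choice: with the third family singled out, Ref. [10] finds $Z'$ limits between 0.6 and 165 TeV.

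Our goal is a bound that holds for all rotations. We build on the observation of Blum, Grossman, Nir and Perez [11] that an interaction of quark doublets cannot be aligned away in $K$ and $D$ mixing at once. Their argument uses two families and assumes that the third causes no cancellation. In the 331 model the flavor-changing coupling has rank one, a structure also used in Refs. [7,12], and this lets us treat all three families. To our knowledge, the result is the first limit on this model beyond collider reach that needs no ansatz for the rotations.

Section II presents the model, Section III derives the NSI, and Section IV derives the bounds.

## II. 331 MODEL

### A. The representation content

The electric charge is $\mathcal Q=T_3+T_8/\sqrt3+X$. Under $SU(3)_L\times U(1)_X$ the left-handed fermions transform as

$$
\psi_\ell=(\ell^-,\nu_\ell,N_\ell)^T\sim(3^*,-\tfrac13),\quad
Q_1=(d_1,u_1,U)^T\sim(3^*,\tfrac13),\quad
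Q_a=(u_a,d_a,D_a)^T\sim(3,0),\tag{2}
$$

with $a=2,3$. The right-handed fermions are singlets.

The label 1 is only a name until we relate it to the mass eigenstates. We write

$$
d_{1L}=\sum_{i=d,s,b}v_i^*\,q_{iL},\qquad u_{1L}=\sum_{i=u,c,t}v_i^*\,q_{iL},\qquad
(v_u,v_c,v_t)^T=V_{\rm CKM}\,(v_d,v_s,v_b)^T,\tag{3}
$$

where $v$ is a complex unit vector. We define

$$
P_{ij}=v_iv_j^*,\qquad p_i=|v_i|^2,\qquad\text{so that}\qquad |P_{ij}|^2=p_ip_j .\tag{4}
$$

The assignment of Ref. [2] means that $p_d$ is the largest of $p_d,p_s,p_b$. We will use only its consequence $p_d\ge1/3$.

### B. Scalar sector and Yukawa couplings

The scalars are $\Phi_1\sim(3^*,-1/3)$ and $\Phi_2\sim(3^*,2/3)$, with $\langle\Phi_1\rangle=(0,\vartheta_1,V_0)^T$ and $\langle\Phi_2\rangle=(\vartheta,0,0)^T$. An $SU(3)_L$ rotation of the last two components commutes with $\mathcal Q$, leaves $\langle\Phi_2\rangle$ unchanged, and gives

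$$
\langle\Phi_1\rangle=(0,0,V)^T,\qquad V^2=V_0^2+\vartheta_1^2 .\tag{5}
$$

Thus $\vartheta_1$ has no separate physical meaning. We define the components in eq. (2) in this frame, where the large masses belong to the third components. We neglect the remaining mixing between light and exotic fermions, which comes from independent Yukawa couplings.

Renormalizable couplings leave three quarks massless, so effective operators are needed [9,13]. Let $\Xi^i=\epsilon^{ijk}\Phi_{1j}\Phi_{2k}$, whose vacuum value has modulus $V\vartheta$ and lies in the second component. Up to dimension five,

$$
-\mathcal L_Y=\bar Q_1\Big(h\Phi_1+\frac{c}{\Lambda}\Xi^*\Big)\mathcal U_R+\bar Q_ah_a\Phi_2^*\,\mathcal U_R+\bar Q_1f\Phi_2\,\mathcal D_R+\bar Q_a\Big(f_a\Phi_1^*+\frac{c_a}{\Lambda}\Xi\Big)\mathcal D_R+{\rm h.c.}\tag{6}
$$

Here $\mathcal U_R$ and $\mathcal D_R$ collect the four up-type and five down-type singlets, and the couplings are row vectors.

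Every $v$ can be realized. If only $h$ and $f_a$ act on $U_R$ and $D_{aR}$, and act on nothing else, the exotic quarks do not mix and the two light mass matrices are arbitrary.

The top mass, however, restricts $v$. The $u_1$ row of the up-type mass matrix $M$ comes from $c$ alone. Its norm is $\kappa\vartheta$, with $\kappa=|c|V/\Lambda$. Hence $\kappa^2\vartheta^2=(MM^\dagger)_{11}\ge m_t^2\,p_t$. With $y_t=m_t/\vartheta$, eq. (3) gives

$$
|v_b|\le|v_t|+\sqrt{1-|V_{tb}|^2}\le\frac{\kappa}{y_t}+0.042 .\tag{7}
$$

This makes quantitative the remark of Ref. [9] that, with these two scalars, singling out the third family leaves the top without a renormalizable mass.

### C. Gauge sector

In the frame (5) the non-diagonal gauge bosons do not mix. Their masses are

$$
M_W^2=\tfrac12g^2\vartheta^2,\qquad M_{K^0}^2=\tfrac12g^2V^2,\qquad M_{K^\pm}^2=\tfrac12g^2(V^2+\vartheta^2).\tag{8}
$$

For the diagonal bosons, set $x_3=gW_3$, $x_8=gW_8/\sqrt3$ and $x=g_xB$. Set also $S_W^2=1-C_W^2=e^2/g^2=3g_x^2/(3g^2+4g_x^2)$. We change variables to

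$$
a=x_8-\frac x3,\qquad b=\frac{2x}3-\frac{x_3+x_8}2,\qquad eA=S_W^2(x_3+x_8)+\Big(1-\frac43S_W^2\Big)x .\tag{9}
$$

The fields $a$ and $b$ are the combinations that couple to $\langle\Phi_1\rangle$ and $\langle\Phi_2\rangle$. The canonically normalized photon $A$ is orthogonal to both. The mass term is exactly

$$
\mathcal L_m=V^2a_\mu a^\mu+\vartheta^2b_\mu b^\mu .\tag{10}
$$

Inverting eq. (9) gives $x=eA+2S_W^2b$, $x_8=a+x/3$ and $x_3=x-a-2b$. The diagonal part of the covariant derivative becomes

$$
T_3x_3+\sqrt3\,T_8x_8+Xx=e\mathcal QA+(\sqrt3\,T_8-T_3)\,a-2(T_3-S_W^2\mathcal Q)\,b .\tag{11}
$$

Both terms of eq. (10) are non-negative quadratic forms in the three fields. The largest mass eigenvalue is therefore at least that of the first term:

$$
M_{Z'}^2\ge2V^2\Big(\frac{g^2}3+\frac{g_x^2}9\Big)=\frac{2g^2C_W^2}{3-4S_W^2}\,V^2 .\tag{12}
$$

This heaviest state is called $K_R$ in Ref. [2].

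## III. NEUTRINO INTERACTIONS WITH MATTER IN THE 331 MODEL

### A. Charged currents

Each vertex of $K^\pm$ or $K^0$ contains an exotic fermion. Only the $W$ mediates charged currents among light fermions, and so

$$
2\sqrt2\,G_F=1/\vartheta^2,\qquad \vartheta=174.1\ {\rm GeV}.\tag{13}
$$

### B. Neutral current

By eq. (11), the massive neutral fields couple through $-a_\mu J'^\mu+2b_\mu J_Z^\mu$. Here $J_Z$ is the SM current of $T_3-S_W^2\mathcal Q$, and $J'$ is the current of $\sqrt3T_8-T_3$. At zero momentum we eliminate $a$ and $b$ with eq. (10) and obtain

$$
\mathcal L_{eff}^{NC}=-2\sqrt2\,G_F\,J_Z^\mu J_{Z\mu}-\frac1{4V^2}J'^\mu J'_\mu .\tag{14}
$$

This includes $Z$–$Z'$ mixing to all orders in $\vartheta/V$.

The charge $\sqrt3T_8-T_3$ is ${\rm diag}(0,1,-1)$ on triplets, ${\rm diag}(0,-1,1)$ on antitriplets, and zero on singlets. For the light fermions,

$$
J'^\mu=-\sum_\ell\bar\nu_{\ell L}\gamma^\mu\nu_{\ell L}-\sum_{i,j=u,c,t}P_{ij}\,\bar q_{iL}\gamma^\mu q_{jL}+\sum_{i,j=d,s,b}(\delta_{ij}-P_{ij})\,\bar q_{iL}\gamma^\mu q_{jL}.\tag{15}
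$$

#### 1. Lepton sector

Charged leptons do not appear in $J'$. Therefore

$$
\varepsilon^{eL}_{\alpha\beta}=\varepsilon^{eR}_{\alpha\beta}=0 .\tag{16}
$$

Another definition of $S_W^2$ would add to each $\varepsilon^{fC}$ a term of order $\mathcal Q_f\vartheta^2/V^2$. It would not affect any flavor-changing amplitude.

#### 2. Quark sector

The neutrino–quark cross terms of eq. (14) give

$$
\varepsilon^{uL}_{\alpha\beta}=\frac{\vartheta^2}{2V^2}\,p_u\,\delta_{\alpha\beta},\qquad
\varepsilon^{dL}_{\alpha\beta}=-\frac{\vartheta^2}{2V^2}(1-p_d)\,\delta_{\alpha\beta},\qquad
\varepsilon^{uR}_{\alpha\beta}=\varepsilon^{dR}_{\alpha\beta}=0 .\tag{17}
$$

Equations (16) and (17) differ from those of Ref. [2], where all six coefficients are nonzero and one depends on $\vartheta_1$. The limit found there came from $\varepsilon^{dL}$, which vanishes for an unmixed first family.

The same term of eq. (14) changes quark flavor:

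$$
\mathcal H^{\Delta F=2}=C_{ij}\,(\bar q_{iL}\gamma^\mu q_{jL})^2+{\rm h.c.},\qquad C_{ij}=\frac{P_{ij}^2}{4V^2},\tag{18}
$$

$$
\mathcal H^{s\to d\nu\bar\nu}=\frac{P_{sd}}{2V^2}\,(\bar s_L\gamma^\mu d_L)\sum_\ell\bar\nu_{\ell L}\gamma_\mu\nu_{\ell L}+{\rm h.c.}\tag{19}
$$

The up and down sectors are tied together by $P_{uc}=\sum_{i,j}V_{ui}P_{ij}V_{cj}^*$. Let $\lambda_i=V_{ui}V_{ci}^*$. CKM unitarity turns the diagonal terms of this sum into $\lambda_s(p_s-p_d)+\lambda_b(p_b-p_d)$. The $ds$ and $sd$ terms have real part ${\rm Re}[(V_{ud}V_{cs}^*+V_{us}^*V_{cd})P_{ds}]$. In the standard phase convention the coefficient in parentheses is exactly real.

We use $|V_{ud}|,|V_{us}|,|V_{ub}|=0.97435,\ 0.22501,\ 0.00373$ and $|V_{cd}|,|V_{cs}|,|V_{cb}|=0.22487,\ 0.97349,\ 0.04183$ [14]. For every $v$ we then have

$$
{\rm Re}\,P_{uc}=0.219\,(p_s-p_d)+0.898\,{\rm Re}\,P_{ds}+r,\tag{20}
$$

$$
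|r|\le0.0416\,|P_{db}|+0.0131\,|P_{sb}|+1.6\times10^{-4}.\tag{21}
$$

The three numbers in eq. (21) bound $|V_{ud}V_{cb}|+|V_{ub}V_{cd}|$, $|V_{us}V_{cb}|+|V_{ub}V_{cs}|$ and $|\lambda_b|$, respectively.

## IV. RESULTS

### A. Experimental limits

We require the gauge contribution (18), taken alone, to satisfy $|C_{ij}|\le1/\Lambda_{ij}^2$. This is the usual assumption that it is not cancelled by long-distance effects, scalars, exotic quarks or operators at the cutoff.

For $K$ and $D$ mesons the contribution to the mixing amplitude is $2|M_{12}|=\frac23mf^2B\,\eta\,|C|$. The leading-order QCD factor from 40 TeV to 3 GeV is

$$
\eta=\Big(\frac{0.065}{0.108}\Big)^{6/21}\Big(\frac{0.108}{0.225}\Big)^{6/23}\Big(\frac{0.225}{0.254}\Big)^{6/25}=0.69,
$$

where the entries are $\alpha_s$ at 40 TeV, $m_t$, $m_b$ and 3 GeV. A lighter $Z'$ gives a larger $\eta$ and a stronger limit. Table I collects the inputs.

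**Table I.** Inputs for $K$ and $D$ mixing [14,15]. The $D$ limit is $\Delta m_D=(6.56\pm0.76)\times10^{-15}$ GeV raised by two standard deviations.

| Meson | $m$ (GeV) | $f$ (GeV) | $B$(3 GeV) | Limit on $2\lvert M_{12}\rvert$ (GeV) | $\Lambda$ (TeV) |
|---|---|---|---|---|---|
| $K$ | 0.4976 | 0.1557 | 0.506 | $3.48\times10^{-15}$ | 900 |
| $D$ | 1.865 | 0.212 | 0.757 | $8.1\times10^{-15}$ | 1900 |

For kaons $\Delta m_K$ limits the real part of $C_{ds}$. The imaginary part obeys the much stronger limit $|{\rm Im}\,C_{ds}|\le3.3\times10^{-9}\ {\rm TeV}^{-2}$ from $\epsilon_K$ [11], so the modulus is bounded as stated.

For $B_q$ mesons, Ref. [16] gives the new amplitude relative to the SM one as $h_q\simeq|C|(4.5\ {\rm TeV})^2/|V_{tq}V_{tb}|^2$. It finds $h_d<0.26$ and $h_s<0.12$ at 95% C.L. Including the running to $m_t$, these correspond to 960 and 290 TeV, which we round down to 900 and 270 TeV.

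With $V$ in TeV, our four conditions are

$$
|P_{ds}|\le\frac{2V}{900},\qquad|P_{uc}|\le\frac{2V}{1900},\qquad|P_{db}|\le\frac{2V}{900},\qquad|P_{sb}|\le\frac{2V}{270}.\tag{22}
$$

Lattice errors and the neglected electroweak running affect the $K$ and $D$ scales by a few percent. The conditions depend only on the ratios $V/\Lambda_{ij}$. If all four amplitudes are allowed to be $n$ times larger, the bounds of Sections IV B and IV C are divided by $\sqrt n$.

### B. The first family

Let $p_d\ge1/3$, and suppose that $V\le64$ TeV. Then $|P_{ds}|,|P_{db}|\le0.1423$ and $|P_{uc}|\le0.0674$. By eq. (4),

$$
p_d(1-p_d)=|P_{ds}|^2+|P_{db}|^2\le0.0405 .
$$

Since $p_d\ge1/3$, this forces $p_d\ge0.957$. It follows that $p_s=|P_{ds}|^2/p_d\le0.0212$. In the same way $p_b\le0.0212$, and so $|P_{sb}|\le0.0212$. Therefore

$$
0.219\,(p_d-p_s)>0.204 .
$$

On the other hand, eqs. (20) and (21) give

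$$
0.219\,(p_d-p_s)\le0.0674+(0.898+0.0416)(0.1423)+0.0131(0.0212)+0.00016<0.202 .
$$

The two inequalities contradict each other. For all mixing angles and phases we obtain

$$
\boxed{V>64\ {\rm TeV}\qquad(p_d\ge1/3).}\tag{23}
$$

### C. Any family

We now let $v$ be arbitrary. The two $B$ conditions give

$$
p_b(1-p_b)=|P_{db}|^2+|P_{sb}|^2\le4V^2\,(900^{-2}+270^{-2}).\tag{24}
$$

Inserting all four conditions in eqs. (20) and (21) gives

$$
|p_s-p_d|\le\frac{2V}{0.219}\Big(\frac1{1900}+\frac{0.898+0.0416}{900}+\frac{0.0131}{270}\Big)+\frac{1.6\times10^{-4}}{0.219}\le0.0148\,V+0.001 .
$$

Equation (4) implies $(1-p_b)^2=(p_s-p_d)^2+4|P_{ds}|^2$. By the triangle inequality,

$$
1-p_b\le V\sqrt{0.0148^2+(4/900)^2}+0.001\le0.01546\,V+0.001 .\tag{25}
$$

Equations (24) and (25) combine into a bound valid for every $v$:

$$
V\ge\max\Big\{64.6\,(0.999-p_b),\ \ 129\sqrt{p_b(1-p_b)}\Big\}\ {\rm TeV}.\tag{26}
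$$

The first entry exceeds 51 for $p_b\le0.2$, and the second exceeds 51 for $0.2\le p_b\le0.8$. Hence

$$
\boxed{V>51\ {\rm TeV}\qquad(p_b\le0.8).}\tag{27}
$$

By eq. (7), $\kappa\le0.85\,y_t$ implies $p_b\le0.892^2<0.8$. So eq. (27) holds **whichever family is singled out**, unless the dimension-five coupling is nearly as large as the top Yukawa coupling.

The coefficient (18) is the same for other embeddings of the electric charge [9]. Equations (23), (26) and (27) therefore also apply to those 331 models, under the same assumption about cancellations.

### D. Optimality

Consider $(v_d,v_s,v_b)\propto(0.988,\,0.154,\,0)$. It has $P_{ds}=0.152$, $|P_{uc}|=0.072$ and $P_{db}=P_{sb}=0$, and it satisfies eq. (22) at $V=69$ TeV. It gives no tree-level contribution to $\epsilon_K$ or to $B$ mixing, and the phase of $C_{uc}$ is only about $0.004$. The smallest scale that eq. (22) allows for the first family thus lies between 64 and 69 TeV.

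Next consider $(v_d,v_s,v_b)\propto(-0.136,\,0.882,\,-0.451)$. It has $|P_{ds}|=0.120$, $|P_{uc}|=0.057$, $|P_{db}|=0.061$ and $|P_{sb}|=0.398$, and it satisfies eq. (22) at $V=55$ TeV. The smallest scale allowed for $p_b\le0.8$ thus lies between 51 and 55 TeV. The two-family formula of Ref. [11] would give 68 TeV with our inputs. This example violates it, so the third family cannot be ignored.

The first example also shows that the larger number of Ref. [9] is not a bound on the model. That number assumes $v_u=1$, and it compares the whole of $C_{ds}$ with $(10^4\ {\rm TeV})^{-2}$, which is the order of the limit on its imaginary part. For $v_u=1$ the element $P_{ds}=V_{ud}V_{us}$ is real, and eq. (22) requires only $V\gtrsim99$ TeV.

### E. A bound from $K^+\to\pi^+\nu\bar\nu$

The long-distance part of $\Delta m_K$ is poorly known. The neutrino interaction (19) can largely replace this input.

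The SM coefficient of the operator in eq. (19) is $2\sqrt2G_F\,\alpha|V_{us}|^5R/(2\pi S_W^2)$, with $R\simeq-1.24+0.36\,i$. This corresponds to a branching ratio of $8.6\times10^{-11}$ [17]. Adding eq. (19), we obtain

$$
\mathcal B(K^+\to\pi^+\nu\bar\nu)\simeq5.16\times10^{-11}\,|R+\Delta R|^2,\qquad\Delta R=\Big(\frac{70\ {\rm TeV}}V\Big)^2P_{sd}.\tag{28}
$$

We keep the $D$ and $B$ conditions and relax both kaon mixing limits tenfold, to $|C_{ds}|\le10/(900\ {\rm TeV})^2$ and $|{\rm Im}\,C_{ds}|\le3.3\times10^{-8}\ {\rm TeV}^{-2}$. Let $p_d\ge1/3$, and suppose that $V\le50$ TeV.

The steps of Section IV B now give $p_d(1-p_d)\le0.136$. Hence $p_d>0.83$, $p_s<0.15$ and $p_b<0.015$. Also $|P_{uc}|+|r|<0.059$, so eq. (20) implies

$$
0.898\,{\rm Re}\,P_{ds}\ge0.219\,(p_d-p_s)-0.059 .\tag{29}
$$

It follows that ${\rm Re}\,P_{ds}>0.1$. Since ${\rm Im}\,C_{ds}={\rm Re}\,P_{ds}\,{\rm Im}\,P_{ds}/(2V^2)$, we then have $|{\rm Im}\,P_{ds}|<0.002$.

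If ${\rm Re}\,P_{ds}$ were at most $0.16$, the identity $(p_d-p_s)^2=(1-p_b)^2-4|P_{ds}|^2$ would give $p_d-p_s>0.93$. Equation (29) would then give ${\rm Re}\,P_{ds}>0.16$, a contradiction. So ${\rm Re}\,P_{ds}>0.16$, and ${\rm Re}\,\Delta R>0.31$.

Writing $|\Delta R|=4(70\ {\rm TeV})^2|C_{ds}|/|P_{ds}|$ shows that $|\Delta R|<1.6$. The limit on ${\rm Im}\,C_{ds}$ gives $|{\rm Im}\,\Delta R|<0.003$. The interference with the SM is therefore destructive, and

$$
\mathcal B(K^+\to\pi^+\nu\bar\nu)<5.2\times10^{-11}.\tag{30}
$$

NA62 measures $(9.6^{+1.9}_{-1.8})\times10^{-11}$ [18], about 2.4 standard deviations higher. The difference stays above two standard deviations if ${\rm Re}\,R$ is shifted by $0.05$, roughly its uncertainty. Thus $V>50$ TeV survives at this confidence even with a tenfold cancellation in kaon mixing.

The first example of Section IV D predicts $6.7\times10^{-11}$, which is still allowed.

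### F. Masses and NSI

At these scales $g\simeq0.62$ and $S_W^2>0.23$. Equations (8) and (12) then give $M_K\gtrsim0.44\,V$ and $M_{Z'}\gtrsim0.53\,V$. Equation (17) gives $|\varepsilon|\le\vartheta^2/(2V^2)$. Table II lists the resulting limits.

**Table II.** Limits on the model. The last two columns hold for all quark mixing matrices in the stated class.

| Quantity | Ref. [2] | This work, $p_d\ge1/3$ | This work, $p_b\le0.8$ |
|---|---|---|---|
| $V$ (TeV) | $>1.3$ | $>64$ | $>51$ |
| $M_{K^0},M_{K^\pm}$ (TeV) | $>0.61$ | $>28$ | $>22$ |
| $M_{Z'}$ (TeV) | $>0.74$ | $>34$ | $>27$ |
| $\lvert\varepsilon^{uL}\rvert,\ \lvert\varepsilon^{dL}\rvert$ | $<3\times10^{-3}$ (input) | $<4\times10^{-6}$ | $<6\times10^{-6}$ |

## V. CONCLUSION

In the 331 model with two Higgs triplets, one current generates both the NSI and the flavor-changing interactions of the light quarks. With the first family singled out, no choice of quark mixing satisfies the meson mixing limits for $V\le64$ TeV. This is about fifty times the bound of Ref. [2], and the $Z'$ mass limit is about seven times that of direct searches. It lies within 8% of the best bound that these four limits can give. The gauge-induced NSI are far below the reach of scattering experiments, while $K^+\to\pi^+\nu\bar\nu$ already probes scales close to the bound.

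Two cases remain outside our result. One is a tuned cancellation of the gauge amplitudes, in particular in $D$ mixing, where the SM contribution is not reliably known. The other is $p_b>0.8$, which requires $\kappa>0.85\,y_t$. There only eq. (26) applies, and as $p_b\to1$ the direct searches give the stronger limit.
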